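# The sharp drift threshold for the fast diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much integrability a drift $V$ needs for global solvability of $\partial_t\rho=\Delta\rho^m-\nabla\cdot(V\rho)$, $0<m<1$, with no-flux boundary conditions. For drifts in $L^r_tL^p_x$ and solutions in $L^q$, the exact condition is $\frac dp+\frac{2+d(m-1)}r\le 1+d(m-1)$, whatever $q\in[1,\infty)$ is. On the critical line, endpoints included, the drift may be arbitrarily large, of weak type in both variables, and logarithmically supercritical. The admissible loss is characterized by an Osgood condition. The solutions become bounded instantly, are unique in that class, and form an $L^1$ contraction. Beyond the threshold, a Dirac mass can form in finite time. This extends the main theorem of Hwang, Kang and Kim to its optimal range.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain, let $\Omega_T=\Omega\times(0,T)$, and let $0<m<1$. We study
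$$
\partial_t\rho=\nabla\cdot(\nabla\rho^m-V\rho)\ \text{ in }\Omega_T,\qquad (\nabla\rho^m-V\rho)\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad \rho(0)=\rho_0. \tag{1}
$$
Put
$$
\kappa=1-d(1-m),\qquad \alpha=\frac{1+\kappa}{d}=m-1+\frac2d .
$$
A *weak solution* is a function $\rho\ge0$ with $\rho,\nabla\rho^m,\rho V\in L^1(\Omega_T)$ and
$$
\iint_{\Omega_T}\big(\rho\varphi_t-\nabla\rho^m\cdot\nabla\varphi+\rho V\cdot\nabla\varphi\big)=-\int_\Omega\rho_0\,\varphi(\cdot,0)
\quad\text{for all }\varphi\in C_c^\infty(\overline\Omega\times[0,T)). \tag{2}
$$
As in [1], it is an *$L^q$-weak solution* if moreover $\rho\in L^\infty(0,T;L^q)$ and $\nabla\rho^{(q+m-1)/2}\in L^2(\Omega_T)$. Write $\Phi_q(z)=z^q$ for $q>1$ and $\Phi_1(z)=z|\log z|$.

### 1.1 Previous results

To my knowledge, the best existence result for (1) with a general drift is the main theorem of Hwang, Kang and Kim [1]. Let $\mathcal L^{p,r}$ be the closure in $L^r(0,T;L^p(\Omega))$ of the fields in $C_c^\infty(\overline\Omega\times[0,T))$ that are tangent to $\partial\Omega$. They assume $V\in\mathcal L^{p,r}$ with
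$$
m>1-\frac1d,\qquad p>\frac d\kappa,\qquad \frac dp+\frac{1+\kappa+d(q-1)}{r}\le\kappa. \tag{3}
$$
For every probability density with $\int\Phi_q(\rho_0)<\infty$, they construct an $L^q$-weak solution that is absolutely continuous in the Wasserstein distance $W_2$ and satisfies
$$
\sup_t\int_\Omega\Phi_q(\rho)+\iint_{\Omega_T}\Big(\big|\nabla\rho^{\frac{q+m-1}2}\big|^2+\frac{|\nabla\rho^m|^2}{\rho}+\rho|V|^2\Big)\le C,
\qquad W_2(\rho(t),\rho(t'))\le C|t-t'|^{1/2}. \tag{4}
$$
Their theorem with hypotheses on $\nabla V$ reduces to this one by Sobolev embedding.

The region (3) collapses as $q\to\infty$. At the endpoint $(p,r)=(d/\kappa,\infty)$ their estimate requires a small drift. They also note that their method does not reach the $L^q$-scaling-invariant line
$$
\frac dp+\frac{2+d(m-1)/q}{r}=1+\frac{d(m-1)}q,\qquad q>1, \tag{5}
$$
which governs the porous medium case [3].

With Park [2], they treat measure data under Dirichlet conditions. For fast diffusion with a general drift, that work requires the strict inequality $d/p+(1+\kappa)/r<\kappa$. It also gives planar counterexamples to a gradient estimate when $m\le1-1/d$. Related results are boundedness for $m>1$ [4], optimality of the classical drift conditions for $m=1$ [5], and infinite-time concentration for fast diffusion in a regular radial potential [6].

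### 1.2 New results

Call $(p,r)\in[1,\infty]^2$ *critical* if
$$
\frac dp+\frac{1+\kappa}r=\kappa .
$$
Critical pairs exist exactly when $m\ge1-1/d$. For a critical pair we have $p>d$, $r>2$ and $1/d\le\alpha<2/d$. We set
$$
\gamma=(1-m)\Big(1-\frac1r\Big)=\frac1d\Big(1-\frac dp-\frac2r\Big)\in\Big(0,\frac1d\Big]. \tag{6}
$$

A *weight* is a continuous nonincreasing function $L:(0,\infty)\to[1,\infty)$ with $L(s^2)\le C_LL(s)$. The main examples are $L(s)=\log^\beta(e+1/s)$ with $\beta\ge0$.

We say that $V\in X^{p,r}_L$, *with size at most $K\ge1$*, if there is a measurable $g\ge0$ such that
$$
\int_E|V(x,t)|^2dx\le g(t)^2s^{1-2/p}L(s)^2,\qquad \int_Ig^2\,dt\le K^2|I|^{1-2/r}. \tag{7}
$$
The first inequality is required for a.e. $t$, all $s>0$ and all measurable $E\subset\Omega$ with $|E|\le s$. The second is required for all measurable $I\subset(0,T)$.

For $L\equiv1$ this is the weak-type space $L^{r,\infty}(0,T;L^{p,\infty}(\Omega))$, where $L^{\infty,\infty}=L^\infty$. Unbounded weights give supercritical spaces. The threshold turns out to be the Osgood condition
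$$
\int_0^1\frac{ds}{s\,L(s)^{1/\gamma}}=\infty. \tag{O}
$$
For $L=\log^\beta(e+1/s)$, condition (O) means $\beta\le\gamma$.

An *instantly bounded solution* is a nonnegative $\rho\in C([0,T];L^1(\Omega))$ with $\rho(0)=\rho_0$ such that:

- $\rho\in L^\infty$ and $\nabla\rho^m\in L^2$ on $\Omega\times(t_0,T)$ for every $t_0>0$;
- (2) holds for test functions vanishing near $t=0$.

We take the mass to be at most $1$, which can be arranged by rescaling $\rho$, $t$ and $V$. A constant is *structural* if it depends only on $\Omega,d,m,p,r,L$.

**Theorem 1 (well-posedness).** *Let $1-1/d\le m<1$, let $(p,r)$ be critical, and let $L$ satisfy* (O). *Let $V\in X^{p,r}_L$ have size at most $K$, where $K\ge1$ is arbitrary. Then every $\rho_0\ge0$ with $\int\rho_0\le1$ has a unique instantly bounded solution. Any two such solutions satisfy*
$$
\|\rho(t)-\tilde\rho(t)\|_1\le\|\rho_0-\tilde\rho_0\|_1 .
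$$
*For $t\ge t_0>0$, the norm $\|\rho(t)\|_\infty$ is bounded in terms of $t_0$, $K$ and structural constants only. Bounded data give bounded solutions. If $L\equiv1$, then with a structural $C$,*
$$
\|\rho(t)\|_\infty\le\exp\big(CK^{1/\gamma}\big)\Big(1+\min\big\{t^{-1/\alpha},\|\rho_0\|_\infty\big\}\Big). \tag{8}
$$

The rate $t^{-1/\alpha}$ is that of the Barenblatt solution.

**Theorem 2 (energy and speed).** *Keep the hypotheses of Theorem 1.*

*(a) Let $1\le q<\infty$, and let $\rho_0$ be a probability density with $\int\Phi_q(\rho_0)<\infty$. If $q=1$, assume also that $L(s)\le C\log^\gamma(e+1/s)$. Then the solution is an $L^q$-weak solution, is absolutely continuous in $W_2$, and satisfies* (4). *If $q>1$, or if $L(s)=o(\log^\gamma(1/s))$ as $s\to0$, the constant in* (4) *depends on $V$ and $\rho_0$ only through $K$ and a bound for $\int\Phi_q(\rho_0)$.*

*(b) If $L\equiv1$, every probability measure $\rho_0$ on $\overline\Omega$ has a weak solution satisfying* (8), *with $\|\rho_0\|_\infty$ read as $\infty$.*

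**Theorem 3 (sharpness).** *Let $T>0$ and let $\rho_0$ be any probability density.*

*(a) Let $(p,r)$ be critical and let $L$ violate* (O). *Then there is $V\in X^{p,r}_L$ for which* (1) *has no $L^q$-weak solution, for any $q\ge1$.*

*(b) Let $0<m<1$ and $p,r\in[1,\infty]$ with $d/p+(1+\kappa)/r>\kappa$. Then the same holds for some $V\in\mathcal L^{p,r}$.*

*(c) Let $(p,r)$ be critical, $L\equiv1$ and $\rho_0=1/|\Omega|$. For every large $K$ there is a drift of size at most $K$ whose solution satisfies $\|\rho\|_{L^\infty(\Omega_T)}\ge\exp(cK^{1/\gamma})$. Thus the dependence on $K$ in* (8) *is optimal.*

**Corollary 4.** *Let $0<m<1$, $1\le q<\infty$ and $p,r\in[1,\infty]$. Problem* (1) *has an $L^q$-weak solution for every $V\in\mathcal L^{p,r}$ and every probability density with $\int\Phi_q(\rho_0)<\infty$ if and only if*
$$
\frac dp+\frac{1+\kappa}r\le\kappa. \tag{9}
$$

*Proof.* Condition (9) forces $\kappa\ge0$, and decreasing $p$ then gives a critical pair. Hence Theorem 2 applies with $L\equiv1$. The converse is Theorem 3(b). ∎

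Compared with (3), the loss $d(q-1)/r$ disappears, and the endpoints $p=d/\kappa$ and $m=1-1/d$ are reached without smallness. For example, every bounded drift is admissible when $m=1-1/d$.

Condition (9) is equivalent to $1-\frac dp-\frac2r\ge d(1-m)(1-\frac1r)$. On the line (5) we have $r>1$, and the left side equals $1/q$ times the right side. So global existence is false at every point of (5): the obstruction met in [1] is not technical.

We do not consider the separate results of [1] for divergence-free drifts. Uniqueness is claimed only for instantly bounded solutions with $L^1$ data.

### 1.3 Method

Because $m<1$, diffusion beats a critical drift on a concentration whose mass is small enough. The drift can therefore push mass upward through a dyadic density level only if that level already holds a definite amount of mass. Condition (O) says that these amounts have infinite sum, while the total mass is finite.

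We make this precise with a maximum principle in the level index (Lemma 6). It combines De Giorgi's truncations with the idea of mass comparison from symmetrization theory [8]. The counterexamples use a moving version of the local mass estimate of Herrero and Pierre [9]. For $r=\infty$, condition (O) matches the stationary picture of [6]. It says that the singular equilibrium, proportional to $U^{-1/(1-m)}$, of the potential $U=|x|^{1-\kappa}L(|x|^d)$ has infinite mass.

## 2. Preliminaries

In Sections 2–5, $(p,r)$ is critical. Constants $c,C>0$ are structural unless stated otherwise.

### 2.1 Weights and drifts

For every $\delta>0$,
$$
L(\xi s)\le C_\delta\,\xi^{-\delta}L(s)\qquad(0<\xi\le1,\ s>0). \tag{10}
$$
Indeed, let $s\le1/2$ and take the least $n\ge0$ with $2^n\ge1+\log_2(1/\xi)$. Then $s^{2^n}\le\xi s$, so $L(\xi s)\le C_L^nL(s)$. The factor $C_L^n$ is at most a fixed power of $2+2\log_2(1/\xi)$. For $s>1/2$, use $L(\xi s)\le L(\xi/2)$ and $L\ge1$.

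Define
$$
M(k)=L(1/k)^{-1/\gamma}\in(0,1].
$$
This function is nonincreasing, and by (10),
$$
M(\lambda k)\ge c_\delta\lambda^{-\delta}M(k)\qquad(\lambda\ge1). \tag{11}
$$
Condition (O) is equivalent to $\sum_{j\ge1}M(2^jh)=\infty$ for every $h\ge1$.

By (7), the decreasing rearrangements satisfy $|V(t)|^*(s)\le g(t)s^{-1/p}L(s)$ and $g^*(\tau)\le K\tau^{-1/r}$. Since $d/p+2/r<1$, there are finite $p_1<p$ and $r_1<r$ with
$$
V\in L^{r_1}(0,T;L^{p_1}(\Omega)),\qquad d/p_1+2/r_1=1. \tag{12}
$$
In particular $V\in L^2(\Omega_T)$.

Put $\nu=2\gamma$ if $L\equiv1$, and $\nu=\gamma$ otherwise.

**Lemma 5.** *Let $k\ge1$ and $s>0$ satisfy $\xi:=ks/M(k)\le1$. Put $\tau=k^{1-m}s^{2/d}=k^{-\alpha}(ks)^{2/d}$. There is $\chi\ge0$ with $\int_0^T\chi\le1$ such that, for a.e. $t$ and all $|E|\le s$,*
$$
k^{2-m}\int_E|V(x,t)|^2dx\le CK^2\xi^\nu\,ks\,\big(\tau^{-1}+\chi(t)\big).
$$

*Proof.* Let $I=\{g>K\tau^{-1/r}\}$. By (7), $|I|\le\tau$; if $r=\infty$, then $|I|=0$. Hence $\chi=K^{-2}\tau^{2/r-1}g^2\mathbf 1_I$ has integral at most $1$, and
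$$
g^2\le K^2\tau^{1-2/r}(\tau^{-1}+\chi).
$$
By (6), $k^{2-m}s^{1-2/p}\tau^{1-2/r}=(ks)^{1+2\gamma}$. It remains to show that $(ks)^{2\gamma}L(s)^2\le C\xi^\nu$.

This is clear if $L\equiv1$. In general, (11) gives $M(k)\ge c/k$, so $s\ge c\xi/k^2$. Therefore
$$
L(s)\le C\xi^{-\gamma/2}L(k^{-2})\le C\xi^{-\gamma/2}M(k)^{-\gamma}.
$$
Since $ks=\xi M(k)$, the claim follows. ∎

### 2.2 Classical solutions

Suppose that $V$ is smooth and vanishes near $\partial\Omega$, and that $\rho_0$ is smooth and positive on $\overline\Omega$ with $\partial_{\mathbf n}\rho_0=0$. The maximum principle gives the a priori bounds
$$
e^{-t\|\nabla\cdot V\|_\infty}\min\rho_0\le\rho\le e^{t\|\nabla\cdot V\|_\infty}\max\rho_0 .
$$
Thus (1) is a uniformly parabolic quasilinear Neumann problem, and it has a positive classical solution on $[0,T]$ [10, Ch. V, §7].

These solutions conserve mass and form an $L^1$ contraction. To see the latter, test the difference of two equations with $\max\{-1,\min\{u/\varepsilon,1\}\}$, where $u=\rho^m-\tilde\rho^m$. The diffusion term has a sign. The drift term is bounded by a constant times $\iint_{\{0<|u|<\varepsilon\}}|\nabla u|$, which tends to $0$.

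For convex $\Psi\in W^{2,\infty}_{\rm loc}(0,\infty)$, testing with $\Psi'(\rho)$ and using Young's inequality gives
$$
\frac d{dt}\int\Psi(\rho)+\frac m2\int\Psi''(\rho)\rho^{m-1}|\nabla\rho|^2\le\frac1{2m}\int\Psi''(\rho)\rho^{3-m}|V|^2. \tag{13}
$$

For general $V\in X_L^{p,r}$ and $\rho_0\ne0$, we use the following *approximations*. Set $V=0$ outside $\{\operatorname{dist}(x,\Omega^c)>2/l\}\times(0,T)$, and mollify in $(x,t)$ at scale $1/l$ with a product kernel. The resulting fields $V_l$ converge to $V$ in $L^2(\Omega_T)$. By Jensen's inequality they satisfy (7) with the same $K$, with $g^2$ replaced by its mollification.

Let $\rho_l$ be the classical solution with drift $V_l$ and datum $e^{\Delta/l}\rho_0$, where $e^{t\Delta}$ is the Neumann heat semigroup. This semigroup preserves mass, contracts $L^1$, and does not increase the integral of any convex function of $\rho_0$.

## 3. A maximum principle across density levels

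In this section, $\rho$ is a classical solution of mass at most $1$, and its drift has size at most $K$. Fix
$$
k_*=\max\{2,2/|\Omega|\},\qquad c_0=\tfrac12\inf_{k\ge1}\frac{M(2k)}{M(k)}>0,\qquad P=1+\frac2\nu\ge3 .
$$
Given $\Lambda\ge0$ and $h>0$ with $\Lambda+h\ge k_*$, define for $j\ge0$
$$
h_j=2^jh,\qquad k_j=\Lambda+h_j,\qquad \lambda_j=k_j/h_j\ge1 .
$$
Then $k_{j+1}=k_j+h_j\le2k_j$. Define $\Psi_j$ by $\Psi_j(0)=0$ and $\Psi_j'(z)=\min\{1,(z-k_j)_+/h_j\}$, so that
$$
(z-k_{j+1})_+\le\Psi_j(z)\le(z-k_j)_+ .
$$
Set $w_j=\Psi_j'(\rho)$ and
$$
N_j=\int\Psi_j(\rho),\qquad A_j=|\{\rho>k_j\}|,\qquad
D_j=h_jk_j^{m-1}\int|\nabla w_j|^2,\qquad F_j=k_j^{2-m}\int_{\{\rho>k_j\}}|V|^2 .
$$
These are functions of time. By (13),
$$
N_j'+cD_j\le C\lambda_jF_j. \tag{14}
$$

Since $A_j\le1/k_j\le|\Omega|/2$, the Sobolev–Poincaré inequality gives $\|w_j\|_{d/(d-1)}\le C\|\nabla w_j\|_1$. Two applications of Hölder's inequality then give $\int w_j\le CA_j^{1/d+1/2}\|\nabla w_j\|_2$. Hence, when $A_j>0$,
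$$
D_j\ge c\,h_jk_j^{m-1}\Big(\int w_j\Big)^2A_j^{-1-2/d}. \tag{15}
$$

The function $\Psi_{j-1}-\Psi_j$ is nonnegative, nondecreasing, and equal to $h_j/4$ at $k_j$. Also $\Psi_j-\Psi_{j+1}\le\frac32h_j\Psi_j'$, as one checks separately for $z\le k_{j+1}$ and $z\ge k_{j+1}$. Therefore, for $j\ge1$,
$$
\tfrac14h_jA_j\le N_{j-1}-N_j,\qquad N_j-N_{j+1}\le\tfrac32h_j\int w_j. \tag{16}
$$

**Lemma 6.** *There are structural constants $\varepsilon_0\in(0,1/8)$ and $C_0$ with the following property. Put $\eta_0=\varepsilon_0K^{-2/\nu}$. Let $(b_j)_{j\ge1}$ be positive and summable, with*
$$
c_0b_j\le b_{j+1}\le b_j,\qquad \lambda_j^Pb_j\le\eta_0M(k_j). \tag{17}
$$
*Put $\beta_j=\sum_{i>j}b_i$. Suppose that $N_0\le\mu$ on $[t_0,T]$, where $0<\mu\le\beta_0$. Then $N_j(t)\le2\beta_j$ for all $j\ge0$ in each of the following cases:*

*(a) $t\ge t_0+\Theta$, where $\Theta=C_0\,\mu\sup_{j\ge1}k_j^{-\alpha}(\lambda_jb_j)^{2/d}b_j^{-1}$;*

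*(b) $t\ge t_0$, provided that $N_j(t_0)\le\beta_j$ for all $j$.*

*Proof.* For $j\ge1$, apply Lemma 5 with $k=k_j$ and $s=s_j:=8b_j/h_j$. This is allowed because, by (17),
$$
\xi=8\lambda_jb_j/M(k_j)\le8\eta_0\lambda_j^{-2/\nu}\le1 .
$$
We obtain $\tau_j=k_j^{-\alpha}(8\lambda_jb_j)^{2/d}$ and a function $\chi_j$ such that, for a.e. $t$,
$$
A_j\le s_j\quad\Longrightarrow\quad\lambda_jF_j\le C\varepsilon_0^\nu\,b_j(\tau_j^{-1}+\chi_j). \tag{18}
$$
Put $\chi_0=0$. In case (a) let $\theta(t)=\mu(1-(t-t_0)/\Theta)_+$, and in case (b) let $\theta=0$. In both cases $-\theta'\le8C_0^{-1}b_j/\tau_j$ for all $j\ge1$. Define
$$
B_j(t)=\beta_j+\theta(t)+\frac{b_{j+1}}2\int_{t_0}^t\chi_j,\qquad u_j=N_j-B_j .
$$
Then $u_0\le0$ on $[t_0,T]$. Moreover $u_j(t_0)\le0$ for all $j$; in case (a) this follows from $N_j\le N_0\le\mu$.

Since $\rho$ is bounded, $N_j\equiv0$ for large $j$. So $U=\max\{0,\sup_ju_j\}$ is the maximum of finitely many absolutely continuous functions, and $U(t_0)=0$.

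At almost every time when $U>0$, there is $j\ge1$ with $U=u_j$ and $U'=u_j'$. At such a time $u_j\ge u_{j\pm1}$, so
$$
N_{j-1}-N_j\le B_{j-1}-B_j\le2b_j,\qquad
N_j-N_{j+1}\ge B_j-B_{j+1}\ge\tfrac12b_{j+1}\ge\tfrac{c_0}2b_j .
$$
By (16), $A_j\le s_j$ and $\int w_j\ge c_0s_j/24$. Thus (18) applies, and (15) gives $D_j\ge cb_j/\tau_j$. By (14),
$$
u_j'\le\big(-c+C\varepsilon_0^\nu+8C_0^{-1}\big)\frac{b_j}{\tau_j}+\Big(C\varepsilon_0^\nu-\frac{c_0}2\Big)b_j\chi_j\le0
$$
if $\varepsilon_0$ is small and $C_0$ is large. Hence $U\equiv0$, and $N_j\le B_j\le2\beta_j+\theta$. ∎

**Proposition 7.** *Assume* (O). *Let $\eta=\varepsilon_1\eta_0$, where $\varepsilon_1\in(0,1)$ is a small structural constant. For $h\ge k_*$, let $n=n(h)$ be the least integer with*
$$
\eta\sum_{j=1}^nM(2^jh)\ge1 .
$$
*Then*
$$
\|\rho(t)\|_\infty\le C\,2^{n(h)}h\qquad\text{for }t\ge\frac{C}{\eta\,h^\alpha M(h)} .
$$
*If $\rho_0\le h$, the same bound holds for all $t\ge0$.*

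*Proof.* **Step 1: little mass remains at high levels.** Let $\sigma=1/(2d)$. Take $\Lambda=0$, so that $k_j=2^jh$ and $\lambda_j=1$. Take $\mu=1$ and
$$
b_j=\eta\,M(k_j)\,2^{-\sigma(j-n)_+}. \tag{19}
$$
Then (17) holds and $\beta_0\ge1$. By (11), $1\ge b_j\ge c\eta M(h)2^{-2\sigma j}$. Since $2\sigma\le\alpha$, we get $\Theta\le t_0:=C/(\eta h^\alpha M(h))$.

Put $H=2^{n+1}h$. Lemma 6(a), started at time $0$, gives
$$
\int(\rho(t)-H)_+\le N_n(t)\le2\beta_n\le C\eta M(H)=:\mu_0\qquad(t\ge t_0).
$$

**Step 2: iteration.** Fix $j_*$ with $2\sum_{j>j_*}2^{-\sigma(j-1)}\le\frac12$. For $i\ge0$ define
$$
\mu_i=2^{-i}\mu_0,\qquad h^{(i)}=2^{-i/(2P)}H,\qquad \Lambda_0=H,\qquad\Lambda_{i+1}=\Lambda_i+2^{j_*+1}h^{(i)} .
$$
Then $H\le\Lambda_i\le CH$ for all $i$.

Suppose that $\int(\rho-\Lambda_i)_+\le\mu_i$ for $t\ge t_i$. We apply Lemma 6 from time $t_i$, with parameters $\Lambda_i,h^{(i)},\mu_i$ and with $b_j=\mu_i2^{-\sigma(j-1)}$. Now
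$$
\lambda_j\le C2^{i/(2P)},\qquad 2^{j-i/(2P)}H\le k_j\le C2^jH .
$$
By (11), $M(k_j)\ge c2^{-\sigma j}M(H)$. Hence
$$
\lambda_j^Pb_j\le C2^{-\sigma j}\mu_0\le C\eta M(k_j),
$$
and (17) holds if $\varepsilon_1$ is small. Since $\sigma\le\alpha\le2/d$ and $P\ge2$, the waiting time satisfies
$$
\Theta_i\le C\sup_j2^{\sigma j}k_j^{-\alpha}(\lambda_jb_j)^{2/d}
\le CH^{-\alpha}\,2^{\frac{i\alpha}{2P}+\frac{2i}d(\frac1{2P}-1)}\le CH^{-\alpha}2^{-i/d}.
$$
For $t\ge t_{i+1}:=t_i+\Theta_i$ we obtain
$$
\int(\rho-\Lambda_{i+1})_+\le N_{j_*}\le2\beta_{j_*}\le\mu_{i+1}.
$$
Letting $i\to\infty$ gives $\rho\le CH$ for $t\ge t_0+CH^{-\alpha}$. This proves the first assertion.

If $\rho_0\le h$, then every $N_j(0)$ occurring in either step is zero. We can then use Lemma 6(b) throughout, with no waiting time. ∎

We record three consequences.

* By (11), $h^\alpha M(h)\to\infty$ as $h\to\infty$. So Proposition 7 bounds $\rho$ on every interval $[t_0,T]$ with $t_0>0$, independently of $\rho_0$ and $T$.
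* If $L\equiv1$, then $M\equiv1$, $\eta=cK^{-1/\gamma}$ and $n\le1+1/\eta$. Choosing $h=\max\{k_*,(C/(\eta t))^{1/\alpha}\}$ or $h=\max\{k_*,\|\rho_0\|_\infty\}$ gives (8).
* If $L(s)\le C\log^\gamma(e+1/s)$, then $M(k)\ge c/\log k$ for $k\ge2$. Summing the harmonic series gives $n(h)\le C_K\log h$. So there is $Q=Q(K)\ge1$ such that, for all $h\ge k_*$,
$$
\rho_0\le h\quad\Longrightarrow\quad\rho\le h^Q\ \text{ in }\Omega_T. \tag{20}
$$

## 4. Proof of Theorem 1

**Uniqueness of bounded solutions.** We use the classical $H^{-1}$ method. Let $\rho,\tilde\rho$ be bounded weak solutions with the same datum and with $\nabla\rho^m,\nabla\tilde\rho^m\in L^2$. Then $z=\rho-\tilde\rho$ has mean zero and $\partial_tz\in L^2(0,T;(H^1)')$. Let $\psi$ be the mean-zero solution of the Neumann problem $-\Delta\psi=z$.

Since $m<1$ and the solutions are bounded, $(\rho^m-\tilde\rho^m)z\ge c_1z^2$ for some $c_1>0$. Using (12), the estimate $\|\psi\|_{H^2}\le C\|z\|_2$ and the Gagliardo–Nirenberg inequality, we get
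$$
\begin{aligned}
\frac12\frac d{dt}\|\nabla\psi\|_2^2&=-\int(\rho^m-\tilde\rho^m)z+\int zV\cdot\nabla\psi\\
&\le-c_1\|z\|_2^2+C\|V\|_{p_1}\|z\|_2^{1+d/p_1}\|\nabla\psi\|_2^{1-d/p_1}\\
&\le C(c_1)\|V\|_{p_1}^{r_1}\|\nabla\psi\|_2^2 .
\end{aligned}
$$
Gronwall's lemma gives $z=0$.

**Bounded data.** By Proposition 7, the approximations $\rho_l$ are uniformly bounded. Inequality (13) with $\Psi''(z)=z^{m-1}$ bounds $\nabla\rho_l^m$ in $L^2(\Omega_T)$. Hence $\nabla\rho_l=m^{-1}\rho_l^{1-m}\nabla\rho_l^m$ is bounded in $L^2(\Omega_T)$, and $\partial_t\rho_l$ is bounded in $L^2(0,T;(H^1)')$.

By the Aubin–Lions lemma, a subsequence converges in $L^2(\Omega_T)$, and weakly in $L^2(\Omega)$ at every time. The limit is a bounded weak solution in $C([0,T];L^2)$ with $\nabla\rho^m\in L^2$. By uniqueness, the whole sequence converges. The $L^1$ contraction passes to the limit.

**Integrable data.** Let $\rho^{(h)}$ be the solution with datum $\min\{\rho_0,h\}$. By contraction, $\rho^{(h)}$ converges in $C([0,T];L^1)$ to some $\rho$ as $h\to\infty$. The corresponding approximations satisfy
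$$
\sup_t\|\rho_l-\rho_l^{(h)}\|_1\le\int(\rho_0-h)_+ . \tag{21}
$$
Therefore $\rho_l\to\rho$ in $L^1(\Omega_T)$, and weakly in $L^1(\Omega)$ at every time.

On each interval $[t_0,T]$ with $t_0>0$, Proposition 7 and the preceding estimates hold uniformly in $l$. Thus $\rho$ is an instantly bounded solution with the stated bounds.

**Uniqueness in general.** Any two instantly bounded solutions are bounded solutions on $[t_0,T]$, with bounded data at time $t_0$. By the first step they coincide there with the solutions constructed from those data. Hence
$$
\|\rho(t)-\tilde\rho(t)\|_1\le\|\rho(t_0)-\tilde\rho(t_0)\|_1 .
$$
Letting $t_0\to0$ proves contraction and uniqueness. ∎

## 5. Proof of Theorem 2

We first prove (a). In Steps 1–3 we work with the approximations and omit the index $l$. All bounds are uniform in $l$, and constants may also depend on $q$.

**Step 1: the tails are small.** We claim that
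$$
\sup_{0\le t\le T}\frac{k\,|\{\rho(t)>k\}|}{M(k)}\longrightarrow0\qquad\text{as }k\to\infty. \tag{22}
$$

Let $q>1$. Take $\Lambda=0$ and the sequence (19), now with $\sigma=\min\{\frac1{2d},\frac{q-1}2\}$. Conditions (17) and $\beta_0\ge1$ still hold. By (11),
$$
\beta_j\ge b_{j+1}\ge c\eta k_j^{-3\sigma/2},\qquad\text{while}\qquad N_j(0)\le\|\rho_0\|_q^qk_j^{1-q}\le\|\rho_0\|_q^qk_j^{-2\sigma}.
$$
So Lemma 6(b) applies if $h$ is large in terms of $K$ and $\|\rho_0\|_q$. Together with (16), it gives
$$
k_{j+1}A_{j+1}\le4N_j\le C2^{-\sigma(j-n)}M(k_{j+1})\qquad(j\ge n).
$$
This proves (22) along the levels $k_j$. The general case follows from (11).

Let $q=1$. For $k=2h^Q$ with $h\ge k_*$, (20) and (21) give
$$
k|\{\rho>k\}|\le2\int(\rho-h^Q)_+\le2\int(\rho_0-h)_+\le\frac{C_K}{\log k}\int_{\{\rho_0>h\}}\rho_0\log\rho_0 .
$$
Since $M(k)\ge c/\log k$, this proves (22). If $L=o(\log^\gamma(1/s))$, then $M(k)\log k\to\infty$. In that case the rate in (22) depends on $\rho_0$ only through a bound for $\int\Phi_1(\rho_0)$.

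**Step 2: the drift term is integrable.** We show that
$$
\iint_{\Omega_T}\rho^{q+1-m}|V|^2\le C(K,T,\rho_0). \tag{23}
$$
Let $\varepsilon\in(0,1)$, to be fixed below. Use the notation of Section 3 with $\Lambda=0$, and put
$$
a_j=k_jA_j,\qquad \bar a_j=\sup_ta_j,\qquad \xi_j=\frac{a_j}{M(k_j)},\qquad G_j=k_j^\alpha a_j^{1-2/d}\xi_j^{\nu/2},
$$
with $G_j=0$ when $a_j=0$. By (22), we can choose $h\ge k_*$ so that $\xi_j\le\varepsilon$ for all $j\ge0$ and all $t$. The constants $C$ below do not depend on $\varepsilon$ or $h$. All sums over $j$ are finite, because each approximation is bounded.

If $\bar a_j>0$, apply Lemma 5 with $k=k_j$ and $ks=2^{-i}\bar a_j$, for each $i\ge0$. This gives functions $\chi_{j,i}$. At a time when $a_j>0$, use the index $i$ with $a_j\le2^{-i}\bar a_j<2a_j$. We obtain
$$
F_j\le CK^2\Big(\xi_j^\nu k_j^\alpha a_j^{1-2/d}+\varepsilon^\nu\bar a_j\sum_{i\ge0}2^{-i}\chi_{j,i}\Big).
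$$
Hence
$$
\int_0^TF_j\le CK^2\varepsilon^{\nu/2}\Big(\int_0^TG_j+\bar a_j\Big). \tag{24}
$$

Next we claim that
$$
G_{j+1}\le2^{-q}G_j+CD_j. \tag{25}
$$
If $a_{j+1}\le\delta a_j$, then $G_{j+1}\le C\delta^{\nu/2}G_j\le2^{-q}G_j$ for a fixed small $\delta$. If $a_{j+1}>\delta a_j$, then (15) and $\int w_j\ge A_{j+1}$ give
$$
D_j\ge ck_j^\alpha a_{j+1}^2a_j^{-1-2/d}\ge c\delta^{1+2/d}k_{j+1}^\alpha a_{j+1}^{1-2/d}\ge cG_{j+1}.
$$
This proves (25).

Finally, (14) and $a_{j+1}\le4N_j$ give
$$
\bar a_{j+1}+\int_0^TD_j\le CN_j(0)+C\int_0^TF_j. \tag{26}
$$

Let $S=\sum_{j\ge0}k_j^{q-1}\int_0^TF_j$. Multiplying (25) by $k_{j+1}^{q-1}$ and summing gives
$$
\sum_jk_j^{q-1}G_j\le2h^{q-1}G_0+C\sum_jk_j^{q-1}D_j .
$$
Since $G_0\le h^\alpha$ and $\bar a_0\le1$, (24) and (26) now yield
$$
S\le CK^2\varepsilon^{\nu/2}\Big(h^{q-1}(1+Th^\alpha)+\sum_jk_j^{q-1}N_j(0)+S\Big).
$$
Here
$$
\sum_jk_j^{q-1}N_j(0)\le\int\sum_jk_j^{q-1}(\rho_0-k_j)_+\le C\int\Phi_q(\rho_0).
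$$
Fix $\varepsilon$ with $CK^2\varepsilon^{\nu/2}\le\frac12$. This bounds $S$, which controls the integral in (23) over $\{\rho>h\}$. On $\{\rho\le h\}$ we use the $L^2$ bound on $V$. This proves (23).

**Step 3: energy and speed.** Use (13) with $\Psi''(z)=z^{q-2}$. By (23), this bounds $\sup_t\int\Phi_q(\rho)$ and $\iint|\nabla\rho^{(q+m-1)/2}|^2$. For $q=1$ we also use $z|\log z|\le z\log z+2/e$.

Since $\rho\le1+\rho^{q+1-m}$, the integral $\iint\rho|V|^2$ is bounded as well. As in [1], we then take $\Psi(z)=-z^m$ in (13) and get
$$
\iint\frac{|\nabla\rho^m|^2}\rho\le\frac{2|\Omega|^{1-m}}{1-m}+\iint\rho|V|^2. \tag{27}
$$

**Step 4: passage to the limit.** Along a subsequence, $\rho_l\to\rho$ and $V_l\to V$ almost everywhere. Also $\sqrt{\rho_l}\to\sqrt\rho$ in $L^2(\Omega_T)$. The fields $Z_l=\nabla\rho_l^m/\sqrt{\rho_l}$ and $\sqrt{\rho_l}\,V_l$ are bounded in $L^2$. Along a further subsequence they converge weakly, to some $Z$ and to $\sqrt\rho\,V$ respectively.

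Hence $\nabla\rho_l^m\rightharpoonup\sqrt\rho\,Z=\nabla\rho^m$ and $\rho_lV_l\rightharpoonup\rho V$ in $L^1(\Omega_T)$. This proves (2). The integral bounds in (4) follow by weak lower semicontinuity.

Extended by zero, $\rho$ solves $\partial_t\rho+\nabla\cdot(v\rho)=0$ in $\mathbb R^d$, with $v=V-\nabla\rho^m/\rho$ and $\iint\rho|v|^2\le C$. A narrowly continuous solution of such an equation is absolutely continuous in $W_2$, with metric speed at most $\|v(t)\|_{L^2(\rho(t))}$ [11, Theorem 8.3.1]. This proves (a).

**Step 5: measure data.** Let $L\equiv1$, let $\rho_0$ be a probability measure, and define $\rho_l$ as before. Put $H=\|\rho_l(t)\|_\infty$, and let $g_l$ correspond to $V_l$ in (7). By the layer-cake formula and Hölder's inequality,
$$
\int\rho_l|V_l|^2\le g_l(t)^2\int_0^H|\{\rho_l>k\}|^{1-2/p}dk\le g_l(t)^2H^{2/p}.
$$
By (7) and (8), the integral of this over $(t,2t)$, for small $t$, is at most
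$$
C_K\,t^{1-\frac2r-\frac2{p\alpha}}=C_K\,t^{\frac{1-\kappa}{1+\kappa}} .
$$
The exponent is positive. Summing over dyadic intervals bounds $\iint_{\Omega_T}\rho_l|V_l|^2$ independently of the datum, and hence also the left side of (27).

As in Section 4, $(\rho_l)$ is relatively compact in $L^2(\Omega\times(t_0,T))$ for every $t_0>0$. Since the mass is $1$, it is relatively compact in $L^1(\Omega_T)$. Step 4 then gives (b). ∎

## 6. Proof of Theorem 3

### 6.1 A collapsing drift

Here $0<m<1$ is arbitrary. Choose the origin and $R_0\le1$ so that $B_{3R_0}\Subset\Omega$ and $\mu:=\int_{B_{R_0}}\rho_0>0$.

Fix an integer $n\ge1/(1-m)$. Let $\zeta$ be the radial $C^2$ function that equals $1$ on $B_1$, vanishes outside $B_2$, and has radial derivative $-c[(|y|-1)(2-|y|)]^n$ in between. The choice of $n$ ensures that
$$
\int_{B_2\setminus B_1}|\Delta\zeta|^{\frac1{1-m}}|\nabla\zeta|^{-\frac m{1-m}}\,dy<\infty. \tag{28}
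$$
Let $\omega\in C_c^\infty(B_3)$ equal $1$ on $B_2$.

Given a positive continuous function $\delta$ on $(0,R_0]$, put $\mathcal T(R)=\delta(R)R^{1+\kappa}$. Suppose that
$$
T_*:=\int_0^{R_0}\mathcal T(R)\,\frac{dR}R<T .
$$
The solution of $\dot R=-R/\mathcal T(R)$, $R(0)=R_0$, reaches $0$ at time $T_*$. Define
$$
V(x,t)=-\frac{2x}{\mathcal T(R(t))}\,\omega\Big(\frac x{R(t)}\Big)\quad(t<T_*),\qquad V=0\quad(t\ge T_*). \tag{29}
$$
Then $|V|\le C(R/\mathcal T)\mathbf 1_{B_{3R}}$.

Let $\rho$ be any weak solution. It has mass $1$ and integrable flux, so it has a narrowly continuous representative $t\mapsto\rho_t$ with values in the probability measures on $\overline\Omega$ [11, Lemma 8.1.2]. By density, $C^1$ test functions are allowed in (2).

Put $y=x/R(t)$ and $\varphi=\zeta(y)$. Then
$$
\varphi_t+V\cdot\nabla\varphi=-\frac{y\cdot\nabla\zeta(y)}{\mathcal T}\ge\frac{|\nabla\zeta(y)|}{\mathcal T}.
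$$
For $a>0$ and $b,z\ge0$ we have $az-bz^m\ge-b^{1/(1-m)}a^{-m/(1-m)}$. With (28), this gives for a.e. $t<T_*$
$$
\frac d{dt}\int\varphi\,d\rho_t\ge\int\Big(\frac{|\nabla\zeta(y)|}{\mathcal T}\rho-\frac{|\Delta\zeta(y)|}{R^2}\rho^m\Big)dx
\ge-CR^{d-\frac2{1-m}}\mathcal T^{\frac m{1-m}}=-C\,\frac{\delta(R)^{\frac1{1-m}}}{\mathcal T}.
$$
Since $dt/\mathcal T=-dR/R$,
$$
\int\varphi(t)\,d\rho_t\ge\mu-C\int_{R(t)}^{R_0}\delta(R)^{\frac1{1-m}}\frac{dR}R. \tag{30}
$$

### 6.2 Nonexistence

Assume that
$$
C\int_0^{R_0}\delta(R)^{\frac1{1-m}}\frac{dR}R\le\frac\mu2. \tag{31}
$$
We show that there is no $L^q$-weak solution.

For $t'\le t<T_*$ we have $\varphi(t')\ge\varphi(t)$, so $\int\varphi(t')\,d\rho_t\ge\mu/2$. Let $t\uparrow T_*$ and then $t'\uparrow T_*$. This gives
$$
\rho_{T_*}(\{0\})\ge\mu/2 .
$$
By narrow continuity, this excludes $\rho\in L^\infty(0,T;L^q)$ for every $q>1$.

Now let $q=1$. The drift vanishes after $T_*$. For fixed $R\le R_0$, test with $\zeta(x/R)$ and use $\int_{B_{2R}}\rho^m\le CR^{d(1-m)}$. This gives
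$$
\rho_t(B_{2R})\ge\mu/2-C(t-T_*)R^{-1-\kappa}\qquad(t>T_*).
$$

If $1+\kappa\le0$, letting $R\to0$ shows that $\rho_t$ has an atom throughout a time interval. This contradicts $\rho\in L^1(\Omega_T)$.

If $1+\kappa>0$, choose $R^{1+\kappa}=4C(t-T_*)/\mu$ for $t$ near $T_*$. Then $\rho_t(B_{2R})\ge\mu/4$, and Hölder's inequality gives
$$
\int\rho(t)^{1+\alpha}\ge cR^{-d\alpha}=\frac{c'}{t-T_*}.
$$
This is not integrable in time. However, $1+\alpha=m+2/d$, and the Gagliardo–Nirenberg inequality gives
$$
\int\rho^{m+2/d}\le C\|\rho^{m/2}\|_{H^1}^2\Big(\int\rho\Big)^{2/d}.
$$
The right side is integrable in time for every $L^1$-weak solution, a contradiction.

### 6.3 Choice of the collapse rate

**Proof of (a).** Let $1/r'=1-1/r$ and take $\delta(R)=\varepsilon L(R^d)^{-r'}$. Then
$$
\delta^{1/(1-m)}=\varepsilon^{1/(1-m)}L(R^d)^{-1/\gamma}.
$$
Since (O) fails, both (31) and $T_*<T$ hold for small $\varepsilon$.

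It remains to check (7). For all $s>0$,
$$
\min\{s,R^d\}\le C\,R^{2d/p}L(R^d)^{-2}\,s^{1-2/p}L(s)^2 .
$$
For $s\le R^d$ this follows from the monotonicity of $L$. For $s\ge R^d$ it follows from (10) and $p>2$.

For a critical pair, $1+d/p=(1+\kappa)/r'$. So the first inequality in (7) holds, for $t<T_*$, with
$$
g(t)=\frac{CR^{1+d/p}}{\mathcal T\,L(R^d)}=C\varepsilon^{-1/r'}\mathcal T(R(t))^{-1/r}.
$$
Since $\delta$ is nondecreasing and $\kappa\ge0$,
$$
T_*-t=\int_0^{R(t)}\delta(R)R^\kappa\,dR\le\mathcal T(R(t)).
$$
Thus $g(t)\le C\varepsilon^{-1/r'}(T_*-t)^{-1/r}$. As $r>2$, the drift lies in $X_L^{p,r}$ and has size at most $C\varepsilon^{-1/r'}$.

**Proof of (b).** The hypothesis is equivalent to $(1+\kappa)(1-1/r)<1+d/p$. Hence there is $z>\max\{0,1+\kappa\}$ with $z(1-1/r)<1+d/p$. Take $\mathcal T(R)=\varepsilon R^z$, that is, $\delta(R)=\varepsilon R^{z-1-\kappa}$. Both (31) and $T_*<T$ hold for small $\varepsilon$.

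We have $\|V(t)\|_p\le C_\varepsilon R^{1+d/p-z}$. If $r<\infty$, then
$$
\int_0^{T_*}\|V\|_p^r\,dt\le C_\varepsilon\int_0^{R_0}R^{r(1+d/p-z)+z}\,\frac{dR}R<\infty .
$$
If $r=\infty$, then $\|V(t)\|_p\to0$ as $t\uparrow T_*$. The drift is smooth for $t<T_*$ and vanishes near $\partial\Omega$. Cutting it off in time shows in both cases that $V\in\mathcal L^{p,r}$.

**Proof of (c).** Take $\delta\equiv\varepsilon$. The computation in (a) shows that the drift has size at most $K:=C\varepsilon^{-1/r'}$, and $T_*<T$ for large $K$. Apply (30) to the bounded solution from Theorem 1, at the time when
$$
R(t)=R_0\exp\big(-c\mu\,\varepsilon^{-1/(1-m)}\big)
$$
with $c$ small. The ball $B_{2R(t)}$ then carries mass at least $\mu/2$, so $\|\rho(t)\|_\infty\ge c\mu R(t)^{-d}$. Since $\varepsilon^{-1/(1-m)}$ is a constant multiple of $K^{1/\gamma}$, the claim follows. ∎

## 7. Application: no critical interaction strength

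Consider fast diffusion with the attractive interaction potential $|x|^k/k$, where $k=d(1-m)$. This is the *fair-competition regime*. Calvez, Carrillo and Hoffmann [7] showed on $\mathbb R^d$ that, for $0<k\le1$, self-similar profiles exist for every interaction strength. The force has size $|x|^{-\kappa}$, so the drift lies at the weak-type endpoint of Theorem 1. We obtain a dynamical counterpart of their result on bounded domains.

**Corollary 8.** *Let $1-1/d\le m<1$. Let $\mathbf k:\Omega\times\Omega\to\mathbb R^d$ be measurable with $|\mathbf k(x,y)|\le K|x-y|^{-\kappa}$, where $K\ge1$ is arbitrary. For every bounded probability density $\rho_0$ and every $T>0$, problem* (1) *with*
$$
V=V[\rho]:=\int_\Omega\mathbf k(x,y)\rho(y,t)\,dy
$$
*has a weak solution with $\rho\le\exp(CK^{1/(1-m)})(1+\|\rho_0\|_\infty)$. The constant $C$ does not depend on $T$.*

*Proof.* Let $\mathcal C\subset L^1(\Omega_T)$ be the closed convex set of functions $u\ge0$ with $\int u(t)=1$ for a.e. $t$. For $u\in\mathcal C$, Jensen's inequality gives
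$$
\int_E|V[u]|^2\le K^2\sup_y\int_E|x-y|^{-2\kappa}dx\le CK^2|E|^{1-2\kappa/d}.
$$
So $V[u]$ has size at most $CK$ for $(p,r)=(d/\kappa,\infty)$ and $L\equiv1$. Minkowski's inequality also gives
$$
\|V[u]-V[v]\|_{L^2(\Omega_T)}^2\le CK^2\|u-v\|_{L^1(\Omega_T)}\qquad(u,v\in\mathcal C).
$$

Let $\mathcal Su\in\mathcal C$ be the solution with drift $V[u]$ and datum $\rho_0$. The uniform bounds of Section 4 show that $\mathcal S(\mathcal C)$ is relatively compact. If $u_i\to u$, every limit point of $\mathcal Su_i$ is a bounded solution with drift $V[u]$ and with $\nabla\rho^m\in L^2$. By uniqueness it equals $\mathcal Su$, so $\mathcal S$ is continuous.

Schauder's theorem gives a fixed point, and (8) gives the bound. ∎
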